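\documentclass[aps,twocolumn,prl,tightenlines,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,times}

\begin{document}

\title{Superfluidity above the Fermi temperature in mixed dimensions:
waveguide networks and the optimal scaling of $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A periodic potential acting on one component of a Fermi gas has been
proposed as a way to raise $T_c/T_F$ without limit. We determine how
fast this ratio can grow with the lattice spacing $d$ in the
Bose-Einstein condensation (BEC) limit, keeping all bands and allowing
any lattice shape. An explicit cubic network of waveguides reaches
$T_c/T_F\simeq k_Fd/129$, and no potential of the same period does
better by more than a factor of $3.9$. This linear law surpasses the
$k_Fd/\ln k_Fd$ growth given by the one-band theory of a
one-dimensional lattice. We prove that the latter enhancement
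disappears with the exact band structure: no such lattice raises the
BEC asymptote above $0.218\,T_F$. At any interaction strength, a finite
pair condensate fraction requires $T/T_F=O(k_Fd)$, and
$T/T_F=O(k_Fd/\ln k_Fd)$ in a one-dimensional lattice.
\end{abstract}

\maketitle

How high a superfluid transition temperature $T_c$ can be, relative to
the Fermi temperature $T_F$, is an old question in superconductivity
\cite{Uemura}. In a uniform three-dimensional (3D) Fermi gas the ratio
is about $0.17$ at unitarity \cite{Ku}, and it tends to $0.218$ in the
Bose-Einstein condensation (BEC) limit \cite{NSR}. For a parabolic band
in 2D, the phase stiffness limits it to $1/8$ \cite{Hazra}. Flat-band
models can evade such limits when $T_F$ is defined from the narrow band
\cite{Hofmann}. A large enhancement by population imbalance has also
been predicted for the attractive Hubbard model \cite{Sun}.

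Mixed dimensions offer a sharper test. One component feels a lattice of
period $d$, while the other moves freely and fixes $T_F$. Zhang, Wang,
Yu and Chen \cite{Zhang} studied a 1D lattice within a one-band pairing
fluctuation theory. Their numerical $T_c$ rises almost linearly with
$\kappa\equiv k_Fd$. At $\kappa=55$ it peaks at $0.995\,T_F$ and has a
BEC asymptote of $0.72\,T_F$. They expected higher bands to give only a
small correction.

In this Letter, we obtain a faster growth of the BEC asymptote, with no
band truncation, and prove that its order is optimal. Let $\tau_D$ be
the supremum of $T_c^{BEC}/T_F$ over smooth potentials of period $d$
that depend on $D$ Cartesian coordinates. We show that
\begin{gather}
\tau_1=0.218\ldots\quad\text{for every }\kappa, \label{t1}\\
\frac{1-o(1)}{18\pi}\le\frac{\tau_2\ln\kappa}{\kappa}
  \le\frac{1+o(1)}{9\pi}, \label{t2}\\
\frac{1-o(1)}{12\pi^2K_0}\le\frac{\tau_3}{\kappa}
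  \le\frac{1+o(1)}{12\pi\ln(1+\sqrt2)}, \label{t3}
\end{gather}
where $o(1)$ refers to $\kappa\to\infty$ and $K_0=1.0915\ldots$. The
two constants in Eq.~(\ref{t3}) are $1/129.3$ and $1/33.2$. The lower
one comes from a network of waveguides, which exceeds the BEC asymptote
of Ref.~\cite{Zhang} by a factor growing as $\ln\kappa$.

Species-selective lattices have been realized in atomic mixtures
\cite{Lamporesi}, and pairing in them was studied in
Refs.~\cite{Nishida,Iskin}. Recently, Takeda \textit{et al.}
\cite{Takeda} found in a one-band $T$-matrix calculation that $T_c$
vanishes with the hopping of the lattice component. For ideal bosons in
particular multilayer potentials, numerical studies found a reduced
$T_c$ \cite{Salas}. Equation~(\ref{t1}) extends this observation to
every 1D lattice. Networks of 1D superfluids are known from solid
helium, where $T_c$ is estimated from the phase stiffness of one
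segment \cite{Shevchenko}. Thin networks are also known to have the
spectra of graphs \cite{Exner}. We draw on both ideas.

We set $\hbar=k_B=1$ and take equal masses $m$ and equal mean densities
$n=k_F^3/6\pi^2$ per component, with $T_F=k_F^2/2m$. A smooth periodic
potential $V$ acts on spin up only, and the two components attract with
scattering length $a$. The BEC limit is $a\to0^+$ at fixed $V$. The
pairs then become point dimers of mass $M=2m$ moving in $V$
(Supplement~S1), and their scattering length $0.6a$ vanishes
\cite{Petrov}. As in Refs.~\cite{NSR,Zhang}, $T_c^{BEC}$ is the
condensation temperature of this ideal gas. This standard
identification is the only physical input to
Eqs.~(\ref{t1})--(\ref{t3}).

We multiply all energies by $2M$. The dimer Hamiltonian becomes
$h=-\nabla^2+U$, with $U=2MV+\text{const}$ chosen so that the spectrum
starts at zero. Put $\theta=2MT=2k_F^2T/T_F$ and
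$b(\epsilon)=1/(e^{\epsilon/\theta}-1)$. In terms of the Bloch bands
$\epsilon_j(\mathbf q)$, the transition occurs at $\nu(\theta)=n$, where
\begin{equation}
\nu(\theta)=\sum_j\int_{\rm BZ}\frac{d^3q}{(2\pi)^3}\,
 b(\epsilon_j(\mathbf q)) \label{nu}
\end{equation}
increases with $\theta$, and BZ is the Brillouin zone.

Reference~\cite{Zhang} replaces Eq.~(\ref{nu}) by the integral of
$b(q^2)$ with one momentum component restricted to $[-\pi/d,\pi/d]$.
For $\theta d^2\gg1$ this integral is
\begin{equation}
\nu_{\rm cut}=\frac{\theta}{4\pi d}
 \left[\ln\frac{\theta d^2}{\pi^2}+2+o(1)\right]. \label{cut}
\end{equation}
It reproduces $0.72\,T_F$ at $\kappa=55$, and at large $\kappa$ gives
$T_c/T_F\simeq\kappa/(9\pi\ln\kappa)$. The logarithm comes from thermal
motion within the planes. It is absent for motion along a line, because
$\int dk/k^2$ converges at large $k$. This suggests confining the
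dimers to lines, joined so that they can still move in all three
directions.

We design the potential through its ground state $\psi_0>0$. Writing
$\rho=\psi_0^2$ and $\psi=\psi_0u$, integration by parts over a cell
gives
\begin{equation}
\langle\psi|h|\psi\rangle=\int\rho|\nabla u|^2,\qquad
\langle\psi|\psi\rangle=\int\rho|u|^2. \label{form}
\end{equation}
Let $\ell$ run over the lines through the points of $d\mathbb Z^3$
parallel to the three axes, and let $r_\ell$ be the distance to $\ell$.
For $w\le d/5$ we choose
\begin{equation}
\rho(\mathbf r)=\sum_\ell\frac{e^{-r_\ell^2/w^2}}{\pi w^2},\qquad
U=\frac{\nabla^2\sqrt\rho}{\sqrt\rho}. \label{net}
\end{equation}
This $U$ is smooth, bounded and periodic. Near a line and away from the
junctions, it is a harmonic waveguide of oscillator length $w$.

Our main result is that, for this potential and at every temperature,
\begin{equation}
\nu(\theta)\le\frac{\theta}{d}K(w)
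 +\frac{3}{d^2}\sqrt{\frac{\theta}{4\pi}}\;\Xi(\theta w^2), \label{main}
\end{equation}
where
\begin{align*}
K(w)&=\frac12+\frac{3w^2}{2d^2}+\frac{3G-1/6}{(1-2w/d)^2},\\
\Xi(y)&=\sum_{p\ge1}p^{-1/2}\left[(1-e^{-2p/y})^{-2}-1\right].
\end{align*}
Here $G=0.252731\ldots$ is Watson's integral \cite{Watson}, the zone
average of $(6-2\sum_\alpha\cos q_\alpha d)^{-1}$.

To prove Eq.~(\ref{main}), fix a Bloch momentum $\mathbf q$ with
nonzero components. Since $|u|^2$ and $|\nabla u|^2$ are periodic, the
sum over lines in Eq.~(\ref{form}) unfolds into three integrals. The
integral labeled $\alpha=x,y,z$ extends over $0<r_\alpha<d$ and the
whole transverse plane, with a single Gaussian as weight. In it we
expand
\[
u=d^{-1/2}\sum_{k,j,l}c^\alpha_{kjl}\,e^{ikr_\alpha}H_jH_l,
\qquad k\in q_\alpha+\frac{2\pi}{d}\mathbb Z .
\]
The $H_j$ are Hermite polynomials of the transverse coordinates,
orthonormal for the weight $\gamma(s)=e^{-s^2/w^2}/\sqrt\pi w$. The norm
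and the energy are then exactly
\[
\sum|c^\alpha_{kjl}|^2,\qquad
\sum\left[k^2+\frac{2(j+l)}{w^2}\right]|c^\alpha_{kjl}|^2 .
\]
All three expansions describe the same function. Evaluating
$\int_{\mathbb R^3}\gamma(x)\gamma(y)\gamma(z)\,u$ with each of them
shows that
\begin{equation}
\sum_k g_k\,c^\alpha_{k00}\ \text{ is independent of }\alpha,\quad
g_k=e^{-k^2w^2/4}. \label{con}
\end{equation}

We keep this constraint and drop all others. By the min-max principle,
enlarging the space can only lower each eigenvalue, and hence only
increase $\nu$. The modes with $j+l\ge1$ are now unconstrained.
Expanding $b=\sum_pe^{-p\epsilon/\theta}$ and summing over them gives
the second term of Eq.~(\ref{main}).

For $j=l=0$ we use $b(\epsilon)\le\theta/\epsilon$. We therefore need
the sum $\Sigma(\mathbf q)$ of the inverse eigenvalues under the
constraint (\ref{con}). It equals the sum of the squared norms of any
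basis that is orthonormal with respect to the energy. On guide $\alpha$
define
\[
A_\alpha=\sum_k\frac1{k^2},\quad S_\alpha=\sum_k\frac{g_k^2}{k^2},\quad
P_\alpha=\sum_k\frac{g_k^2}{k^4}.
\]
The vector $e_\alpha$ with components $g_k/(S_\alpha k^2)$ satisfies
$\sum_kg_ke_{\alpha k}=1$. It has energy $1/S_\alpha$ and squared norm
$P_\alpha/S_\alpha^2$. It is energy-orthogonal to the subspace
$\sum_kg_kc^\alpha_{k00}=0$, which therefore contributes
$A_\alpha-P_\alpha/S_\alpha$. The constrained space is spanned by these
three subspaces and the vector $e_x+e_y+e_z$. Thus
\begin{equation}
\Sigma=\sum_\alpha\Big(A_\alpha-\frac{P_\alpha}{S_\alpha}\Big)
 +\frac{\sum_\alpha P_\alpha/S_\alpha^2}{\sum_\alpha1/S_\alpha}.
 \label{trace}
\end{equation}

For each guide, $A=d^2/[4\sin^2(q_\alpha d/2)]\ge d^2/4$ and
$\sum_kk^{-4}=A^2-d^2A/6$. Since $1-k^2w^2/2\le g_k^2\le1$, we have
$S\le A$ and
\[
A^2-\Big(\frac{d^2}{6}+\frac{w^2}{2}\Big)A\le P\le A^2-\frac{d^2}{6}A .
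\]
The function $(1-g_k^2)/k^2$ decreases with $|k|$. Its sum is therefore
at most its maximum plus $d/2\pi$ times its integral:
\[
A-S\le\frac{w^2}{2}+\frac{dw}{\sqrt{2\pi}}\le\frac{dw}{2}
 \le\frac{2w}{d}A .
\]
Inserting these estimates into Eq.~(\ref{trace}) yields
\begin{equation}
\Sigma\le\frac{d^2+3w^2}{2}
 +\frac{3/\sum_\alpha A_\alpha^{-1}-d^2/6}{(1-2w/d)^2}. \label{sig}
\end{equation}
The zone average of the right-hand side is $d^2K(w)$, which completes
the proof of Eq.~(\ref{main}).

Now take $w=\theta^{-1/2}$ and $\theta d^2\to\infty$. The second term
of Eq.~(\ref{main}) becomes negligible, and $K(w)\to K_0=1/3+3G$. Hence
$\theta_c\ge[1-o(1)]\,nd/K_0$, which is the lower bound in
Eq.~(\ref{t3}).

The bound is also useful at finite $\kappa$. For $\kappa=135$, $k_Fw=1$
and $T=T_F$, we have $K<1.11$ and $\Xi(2)<1.84$. Then
$\nu<0.0166\,k_F^3<n$, so $T_c^{BEC}>T_F$. The transverse level spacing
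of the guides is only $k_F^2/2m$ in this example. The same construction
with two families of walls gives the lower bound in Eq.~(\ref{t2})
(Supplement~S2).

We next show that no other lattice does much better. Consider any $U$
with periods $d,d_y,d_z$, and let $B_\perp$ be the zone of
$\mathbf q_\perp=(q_y,q_z)$. We claim that
\begin{equation}
\nu(\theta)\ge\int_{-\infty}^{\infty}\frac{dq_x}{2\pi}
 \int_{B_\perp}\frac{d^2q_\perp}{(2\pi)^2}\,b(q_x^2+q_\perp^2).
 \label{upper}
\end{equation}
In words, a lattice modulated in $D$ directions can do no better than
cutting off $D-1$ momentum components of the free gas.

Let $\bar\rho(x)$ be the transverse average of $\rho$. Let
$\lambda_j(q_x)$ be the Bloch bands of
\begin{equation}
-(\bar\rho u')'=\lambda\bar\rho u. \label{hill}
\end{equation}
Trial functions $u(x)e^{i\mathbf q_\perp\cdot\mathbf r_\perp}$ in
Eq.~(\ref{form}) give
$\epsilon_j(\mathbf q)\le\lambda_j(q_x)+q_\perp^2$. Therefore
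\[
\nu\ge\sum_j\!\int\!\frac{dq_x}{2\pi}Y(\lambda_j),\quad
Y(\lambda)=\!\int_{B_\perp}\!\frac{d^2q_\perp}{(2\pi)^2}\,
 b(\lambda+q_\perp^2).
\]
Describe the boundary of $B_\perp$ by $Q(\varphi)$ in polar
coordinates. Direct integration gives
\[
-\lambda Y'(\lambda)=\int\frac{d\varphi}{8\pi^2}\,
 \frac{\lambda}{e^{\lambda/\theta}-1}\,
 \frac{e^{Q^2/\theta}-1}{e^{Q^2/\theta}-e^{-\lambda/\theta}} .
\]
Both factors are positive and decrease with $\lambda$. It follows that
$Y(\lambda)=\int d\mu(R)\ln_+(R/\lambda)$, where $\ln_+=\max(\ln,0)$
and $d\mu=d[RY'(R)]\ge0$. So it suffices to prove, for every $R>0$,
\begin{equation}
\sum_j\int_{-\pi/d}^{\pi/d}\frac{dq}{2\pi}\ln_+\frac{R}{\lambda_j(q)}
 \ge\frac{2\sqrt R}{\pi}, \label{log}
\end{equation}
since the right-hand side is the value for free motion.

Let $\Lambda^{\pm1}$ be the Floquet multipliers of Eq.~(\ref{hill}).
The function $\Delta(\lambda)=\Lambda+\Lambda^{-1}$ is entire. For
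$qd\notin\pi\mathbb Z$, the zeros of $\Delta-2\cos qd$ are simple and
are the $\lambda_j(q)$ \cite{Eastham}. Jensen's formula gives
\[
\sum_j\ln_+\frac{R}{\lambda_j(q)}=\int_0^{2\pi}\!\frac{d\varphi}{2\pi}
 \ln\left|\frac{\Delta(Re^{i\varphi})-2\cos qd}
 {\Delta(0)-2\cos qd}\right| .
\]
We have
$|\Delta-2\cos qd|=|\Lambda-e^{iqd}||\Lambda-e^{-iqd}|/|\Lambda|$, so the
average of $\ln|\Delta-2\cos qd|$ over $q$ is $\big|\ln|\Lambda|\big|$.
This is the identity behind the Thouless formula \cite{Thouless}. It
vanishes at $\lambda=0$, where $u=1$ is a periodic solution. The
left-hand side of Eq.~(\ref{log}) is thus the average of
$\big|\ln|\Lambda|\big|/d$ over the circle $|\lambda|=R$.

For $\lambda=z^2$ with ${\rm Im}\,z>0$, one has
$\big|\ln|\Lambda|\big|\ge d\,{\rm Im}\,z$. This is a classical property
of the quasimomentum \cite{MO}, and it has a short proof. For a Floquet
solution $u$, put $J=\bar\rho\,{\rm Im}(u^*u'/z)$. Then
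\[
J'=-\bar\rho\,(|u|^2+|u'/z|^2)\,{\rm Im}\,z\le-2|J|\,{\rm Im}\,z .
\]
The function $J$ is strictly decreasing and obeys
$J(x+d)=|\Lambda|^2J(x)$, so it has no zero. Integrating $J'/J$ over a
period gives the inequality. The average of ${\rm Im}\,z$ over the
circle is $2\sqrt R/\pi$, which proves Eqs.~(\ref{log}) and
(\ref{upper}).

The three upper bounds now follow. A potential has arbitrary period
along any direction in which it is constant. For $D=1$ we let
$d_y,d_z\to0$, so that $B_\perp$ becomes the whole plane. Then $\nu$ is
at least its free value, and $V=0$ attains Eq.~(\ref{t1}). For $D=2$ we
let $d_z\to0$ and obtain $\nu\ge\nu_{\rm cut}$, which gives
Eq.~(\ref{t2}). For $D=3$, monotone convergence of $b/\theta$ to
$1/\epsilon$ gives
\[
\frac{\nu}{\theta}\ge[1-o(1)]\!\int_{B_\perp}\!
 \frac{d^2q_\perp}{8\pi^2q_\perp}
 =[1-o(1)]\frac{\ln(1+\sqrt2)}{\pi d},
\]
which gives Eq.~(\ref{t3}).

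This also locates the difficulty with Eq.~(\ref{cut}) for a 1D lattice.
It removes the higher bands while keeping the free mass in the lowest
one. By Eq.~(\ref{log}), \emph{any gain from pushing bands up is lost
through the flattening of the bands below them}.

The linear scale remains optimal away from the BEC limit. Let $f$ be
the pair condensate fraction, namely the largest eigenvalue of the pair
density matrix divided by the number of spin-down atoms \cite{Yang}. In
Supplement~S3 we adapt Bogoliubov-inequality arguments
\cite{Hohenberg} to fermion pairs in a periodic potential. For any
interaction strength and population imbalance, they give
\begin{align}
\frac{fT}{T_F}&\le\frac{2\kappa}{3\pi}
 \Big(1+\frac{3\pi^2}{\kappa^3}\Big), &&D\le3, \label{f3}\\
\frac{fT}{T_F}&\le[1+o(1)]\frac{4\kappa}{9\pi\ln\kappa},
 &&D=1. \label{f1}
\end{align}
The network has $f=1-\nu/n\ge1/2$ up to $T\simeq\kappa T_F/259$, so it
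attains the order of Eq.~(\ref{f3}). By Eq.~(\ref{f1}), no 1D lattice
at any coupling keeps a finite condensate fraction at such temperatures
as $\kappa\to\infty$.

We can also follow the network to small finite $a$. The following is a
long-wavelength expansion, and we do not claim it as a theorem. Each
guide holds a 1D Bose gas of density $n_1=nd^2/3$ and healing length
$\xi=w/\sqrt{1.2\,an_1}$. Take $\theta w^2\lesssim1$ and
$n_1^{-1}\ll w\ll\xi\ll d$. At $T\sim n_1/Md$, the relative variance of
the density is of order $\xi/d$, and a phase slip costs an energy of
order $Td/\xi$. Quantum corrections are small in $1/n_1\xi$.

Only the phase then remains, with energy
$(n_1/2M)\int(\partial\phi)^2$ on each segment. Integrating it out
between junctions $i$ and $j$ leaves the weight
\[
\sum_{p\in\mathbb Z}e^{-\beta_V(\phi_i-\phi_j+2\pi p)^2/2},
\qquad\beta_V=\frac{n_1}{MTd}.
\]
This is the Villain model on the cubic lattice, whose published
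critical coupling is $\beta_c\approx0.333$ \cite{Villain}. To leading
order,
\begin{equation}
\frac{T_c}{T_F}\simeq\frac{\kappa}{18\pi^2\beta_c}
 \approx\frac{\kappa}{59}, \label{vil}
\end{equation}
independent of $a$ within this window. Weak repulsion between dimers
thus preserves the linear law and roughly doubles its slope.

Some limits of these results should be noted. The advantage over the
numbers of Ref.~\cite{Zhang} is asymptotic. At $\kappa=55$,
Eq.~(\ref{main}) with $k_Fw=1$ guarantees $0.40\,T_F$, and
Eq.~(\ref{vil}) gives $0.93\,T_F$. Their asymptote of $0.72\,T_F$ is
excluded by Eq.~(\ref{t1}), but their peak at finite coupling is not.
Indeed, decoupled layers can undergo a Berezinskii-Kosterlitz-Thouless
transition, limited by the higher ceiling $\kappa T_F/12\pi$
\cite{Hazra,Takeda}. That state has no condensate, and its transition
temperature vanishes as $a\to0$ \cite{Prokofev}. Finally,
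Eq.~(\ref{net}) requires shaped light fields, with junctions tuned so
that they neither bind nor reflect slow dimers. We have not analyzed
the tolerance to imperfections.

In summary, we have determined the optimal growth of the BEC asymptote
in a species-selective lattice, with all bands included. It is of order
$1$, $\kappa/\ln\kappa$ and $\kappa$ for modulation along one, two and
three directions, respectively. An explicit waveguide network realizes
the linear law and condenses above $T_F$. The best constants for $D=2$
and $D=3$ remain open, within factors of $2$ and $3.9$.

\section*{Supplemental Material}

\textit{S1. Dimer bands.} The two-body Hamiltonian is
\[
h_2=-\frac{\nabla_{\mathbf R}^2}{2M}+V(\mathbf R)+h_{\rm rel}+W,
\]
with $W=V(\mathbf R+\mathbf r/2)-V(\mathbf R)$. The zero-range operator
$h_{\rm rel}$ has one bound state, with binding energy $E_b=1/ma^2$ and
$\langle r^2\rangle=a^2/2$. The rest of its spectrum is nonnegative.
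Let $\Pi$ project on the bound state, and put $\Pi'=1-\Pi$. Then
\[
\|W-\Pi'W\Pi'\|\le2\|W\Pi\|\le a\,\|\nabla V\|_\infty/\sqrt2 .
\]
So $h_2+E_b$ differs by $O(a)$ in norm from a block-diagonal operator.
One block is $-\nabla_{\mathbf R}^2/2M+V$, and the other lies above
$E_b-3\|V\|_\infty$. Each dimer band therefore converges, uniformly in
$\mathbf q$, to the corresponding band of the first block.

\textit{S2. Two families of walls.} Take
$\rho=\sum_{i\in\mathbb Z}[\gamma(x-id)+\gamma(y-id)]$ and
$w=\theta^{-1/2}$, with $\theta d^2\gg1$. Motion along $z$ is free and
replaces $b$ by
\[
b_1(\epsilon)=\int\frac{dq_z}{2\pi}\,b(\epsilon+q_z^2)
 \le\frac{\theta}{2\sqrt\epsilon}.
\]
The expansion in the main text applies with $\alpha=x,y$ and one
Hermite index. The transversely excited modes contribute
\[
-\frac{\theta}{2\pi d}\sum_{j\ge1}\ln(1-e^{-2j})=O(\theta/d).
\]

In the ground channel, Eq.~(\ref{trace}) and the same estimates give
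$\Sigma\le C/q^2$, where $\mathbf q=(q_x,q_y)$ and $C$ is a constant.
The lowest eigenvalue is therefore at least $q^2/C$. For the others we
drop the constraint. The second is at least
$\max(q_x^2,q_y^2)\ge q^2/2$. The rest are bounded below, in order, by
the free values $k^2$ with $|k|\ge\pi/d$ on the two walls. The first two
bands contribute $O(\theta/d)$, so
\begin{align*}
\nu&\le\frac2d\int_{|k|>\pi/d}\frac{dk}{2\pi}\,b_1(k^2)+O(\theta/d)\\
 &\le\frac{\theta}{2\pi d}\left[\ln(\theta d^2)+O(1)\right].
\end{align*}
To leading order this is $2\nu_{\rm cut}$, which gives the lower bound
in Eq.~(\ref{t2}).

\textit{S3. Arbitrary coupling.} Consider the canonical ensemble in a
periodic box of volume $L^3$, with $N=nL^3$ spin-down atoms and any
number of spin-up atoms. The interactions are arbitrary regular
translation-invariant pair potentials. The bound below does not depend
on them, so it persists in the zero-range limit. The lattice has
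$N_c=L^3/v$ rectangular cells of volume $v$.

Let $\Phi(\mathbf x,\mathbf y)$ be a normalized top eigenfunction of the
up-down pair density matrix, with eigenvalue $N_0$. This matrix commutes
with lattice translations. We may therefore choose $\Phi$ so that
$p(\mathbf y)=\int|\Phi|^2d^3x$ is periodic. Define
\[
B_{\mathbf q}^\dagger=\int e^{i\mathbf q\cdot\mathbf y}\,
 \Phi(\mathbf x,\mathbf y)\,\psi_\uparrow^\dagger(\mathbf x)
 \psi_\downarrow^\dagger(\mathbf y),\quad
N_{\mathbf q}=\langle B_{\mathbf q}^\dagger B_{\mathbf q}\rangle .
\]
We need two operator inequalities, valid on states with at most $N$
spin-down atoms:
\begin{equation}
[B_{\mathbf q},B_{\mathbf q}^\dagger]\le1,\qquad
\sum_{\mathbf q\in\rm BZ}B_{\mathbf q}^\dagger B_{\mathbf q}\le N.
\label{ops}
\end{equation}
For the first, a Schmidt decomposition gives
$B=\sum_is_ic_{i\downarrow}c_{i\uparrow}$ with $\sum_is_i^2=1$. Hence
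$[B,B^\dagger]=\sum_is_i^2(1-n_{i\uparrow}-n_{i\downarrow})\le1$. For
the second, write
\[
B_{\mathbf q}=\int d^3y\,e^{-i\mathbf q\cdot\mathbf y}
 \sqrt{p(\mathbf y)}\,\psi_\downarrow(\mathbf y)\,c(\mathbf y).
\]
Here $c(\mathbf y)$ annihilates a normalized spin-up orbital, so it has
norm one. The functions $e^{i\mathbf q\cdot\mathbf y}\sqrt p$ with
$\mathbf q\in{\rm BZ}$ are orthonormal, because $p$ is periodic. For a
normalized state $\Psi$, Bessel's inequality then gives
$\sum_{\mathbf q}\|B_{\mathbf q}\Psi\|^2\le
\int\|\psi_\downarrow(\mathbf y)\Psi\|^2d^3y\le N$.

Bogoliubov's inequality states that
\[
\tfrac12\langle\{X,X^\dagger\}\rangle\,\langle[[C,H],C^\dagger]\rangle
 \ge T\,|\langle[C,X]\rangle|^2 .
\]
We take $X=B_0^\dagger B_{\mathbf q}$ and
$C=\sum_je^{i\mathbf q\cdot\mathbf y_j}$, summed over spin-down atoms.
The double commutator is $Nq^2/m$, and
$\langle[C,X]\rangle=N_{\mathbf q}-N_0$. The $B_{\mathbf q}$ commute
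with one another, so Eq.~(\ref{ops}) gives
\[
\sum_{\mathbf q}\langle XX^\dagger\rangle\le N_0(N+N_c),\quad
\sum_{\mathbf q}\langle X^\dagger X\rangle\le N_0N+N .
\]
Summing the inequality over nonzero $\mathbf q$ in the BZ yields
\[
\frac{mT}{N}\sum_{\mathbf q\ne0}\frac{(N_0-N_{\mathbf q})^2}{q^2}
 \le N_0N+\frac{N_0N_c+N}{2}.
\]
The cross term is negligible as $L\to\infty$, because
$\sum_{\mathbf q\neq0}N_{\mathbf q}/q^2\le NL^2/4\pi^2$. With
$f=\limsup N_0/N$ we obtain
\[
fT\le\frac{n+1/(2v)}{mI},\qquad
I=\int_{\rm BZ}\frac{d^3q}{(2\pi)^3q^2}.
\]

For a cubic cell, the ball inscribed in the BZ gives $I\ge1/(2\pi d)$,
and Eq.~(\ref{f3}) follows. For $D=1$ we may use a cell
$d\times s\times s$ with any $s$. The inscribed cylinder gives
$I\ge\ln(d^2/s^2)/(4\pi d)$. Choosing $ns^2d=\ln\kappa$ gives
Eq.~(\ref{f1}).

\end{document}
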